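# A short proof of the quantitative magnetic isoperimetric inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghanta, Junge and Morin proved a stability estimate for Erdős' inequality on the lowest Dirichlet eigenvalue of the planar magnetic Laplacian. We give a short proof of a stronger estimate. It treats all field strengths at once and uses neither rearrangement nor a comparison lemma. The level sets of a test function are labelled by Kohler-Jobin's modified torsional rigidity. Completing one square then bounds the energy from below by the integral of an exact derivative. The same computation gives a magnetic Kohler-Jobin inequality.

## 1. Introduction

Let $B\ge0$ and $\alpha=\frac B2(-x_2,x_1)$. For a nonempty bounded open set $\Omega\subset\mathbb R^2$, put

$$
Q(f)=\int|(-i\nabla-\alpha)f|^2\,dx,\qquad 
\lambda(B,\Omega)=\inf_{0\ne f\in C_c^\infty(\Omega;\mathbb C)}\frac{Q(f)}{\|f\|_2^2}.
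$$

By density, this is also the infimum over $H_0^1(\Omega)$. Let $D_r$ be the disk of radius $r$ centred at the origin, and define $R$ by $|\Omega|=\pi R^2$. The Fraenkel asymmetry and the interior asymmetry are

$$
\mathcal A_F(\Omega)=\inf_{x\in\mathbb R^2}\frac{|\Omega\,\triangle\,(x+D_R)|}{2|\Omega|},\qquad 
\mathcal A_I(\Omega)=1-\frac{\rho(\Omega)}R,
$$

where $\rho(\Omega)$ is the inradius. Both lie in $[0,1]$. Throughout, $\mathcal A$ denotes either $\mathcal A_F(\Omega)$ or $\mathcal A_I(\Omega)$. In the second case $\Omega$ is assumed to be simply connected.

### Known results

Erdős [5] proved that $\lambda(B,\Omega)\ge\lambda(B,D_R)$. For smooth connected $\Omega$, Ghanta, Junge and Morin [7, Theorem 2.1] proved that, with a universal $c>0$,

$$
\frac{\lambda(B,\Omega)}{\lambda(B,D_R)}\ \ge\ 
\begin{cases}
1+c\,e^{-\frac56BR^2}\mathcal A^{10/3}&\text{for all }B\ge0,\\[2pt]
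1+c\,\mathcal A^3&\text{if }BR^2\le1/\pi .
\end{cases}
\tag{1}
$$

To our knowledge, theirs is the only proof of (1). It establishes quantitative versions of Erdős' rearrangement inequality and of his comparison lemma, and it quotes his bounds for the disk. It then splits into cases according to the height of a level set of the eigenfunction, the field strength, and the size of the eigenfunction near the boundary.

For simply connected sets of unit area and large $B$, Lotoreichik and Morin [11] showed that

$$
\frac{\lambda(B,\Omega)-B}{\lambda(B,D_R)-B}\ge1+cB\mathcal A_F^3-c^{-1}\log B .
$$

For a fixed non-circular set and $B\to\infty$, this is stronger than (2) below. It gives no stability when $\mathcal A_F^3\ll B^{-1}\log B$, so it does not imply (1).

For $B=0$, the optimal power of $\mathcal A_F$ is $2$, by work of Brasco, De Philippis and Velichkov [3]. The authors of [7] expected the same power with a magnetic field.

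### What is new

Our main contribution is a short proof of the following theorem.

**Theorem 1.** *There is a universal $c>0$ such that, for every nonempty bounded open $\Omega$ and every $B\ge0$,*

$$
\lambda(B,\Omega)-B\ \ge\ \big(\lambda(B,D_R)-B\big)\big(1+c\,\mathcal A^3\big),\tag{2}
$$

$$
\lambda(B,\Omega)\ \ge\ \lambda(B,D_R)\big(1+c\,e^{-BR^2/2}\mathcal A^3\big).\tag{3}
$$

*For the interior asymmetry one can take $c=1/128$.*

Since $\mathcal A\le1$, inequality (3) implies the first line of (1). It implies the second line with the constant $ce^{-1/(2\pi)}$. Thus Theorem 1 contains the whole of [7, Theorem 2.1]. It also improves $10/3$ to $3$ and $5/6$ to $1/2$.

The proof occupies Sections 2–4. It needs no eigenfunction of $\Omega$, no auxiliary magnetic field, and none of the case distinctions described above. Beyond textbook analysis, it uses two geometric inequalities, the same two on which [7] rests. Below, $P$ denotes perimeter.

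* **Fusco–Maggi–Pratelli** [6]. There is a universal $\gamma\in(0,\frac14]$ such that every nonempty bounded open $U\subset\mathbb R^2$ with smooth boundary satisfies
$$P(U)^2\ge4\pi|U|\big(1+\gamma\,\mathcal A_F(U)^2\big).\tag{FMP}$$
* **Bonnesen** (see [12]). The interior $V$ of a smooth Jordan curve satisfies
$$P(V)\ge \frac{|V|}{\rho(V)}+\pi\rho(V).\tag{Bon}$$

Section 5 is not needed for Theorem 1. There we obtain a magnetic Kohler-Jobin inequality and combine it with [3] to reach the power $2$ for the Fraenkel asymmetry.

**Sources of the ideas.** The use of Stokes' theorem on level sets is due to Erdős [5]. The integral in (6) is Kohler-Jobin's modified torsional rigidity [10, 2], and deducing eigenvalue stability from torsion is an idea of [3]. Our multiplier is a logarithmic derivative of the ground state of the disk, as in the Bossel–Daners method for the Robin problem [1, 4]. Lemma 4 is a form of the propagation of asymmetry of Hansen and Nadirashvili [9], also used in [7]. Each of these steps is proved here.

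Since $\lambda(B,\Omega)=R^{-2}\lambda(BR^2,R^{-1}\Omega)$, it suffices to prove Theorem 1 for $R=1$. We write $D=D_1$.

## 2. The disk

**Lemma 2.** *There are a number $E>0$ and a smooth function $z:[0,1)\to[E,\infty)$ such that $N(s):=s\,(z(s)-E)$ satisfies*

$$
N'(s)=\frac s4\,z(s)\big(z(s)+2B\big),\tag{4}
$$

*and*

$$
\lambda(B,D)\ \le\ B+E\ \le\ e^{B/2}E.\tag{5}
$$

*Proof.* Let $\phi>0$ be the normalized Dirichlet ground state of $-\Delta+B^2|x|^2/4$ on $D$, and call its eigenvalue $B+E$. Since $\phi$ is real, $Q(\phi)=B+E$. This gives the first inequality in (5). Integration by parts gives

$$E=\int_D\Big|\nabla\phi+\frac B2x\phi\Big|^2dx .$$

This is positive, because $\phi$ vanishes on $\partial D$ and so is not a multiple of $e^{-B|x|^2/4}$.

The function $\phi$ is radial and real analytic in $D$. Hence $\phi(x)=\varphi(|x|^2)$, where $\varphi$ is smooth on $[0,1)$ and

$$-4(s\varphi')'+\tfrac14B^2s\,\varphi=(B+E)\varphi .$$

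For $z=-4\varphi'/\varphi-B$, this equation becomes (4). At $s=0$ it gives $z(0)=E$. As long as $z$ stays positive, (4) gives $N\ge0$, that is, $z\ge E$. By continuity, $z\ge E$ on all of $[0,1)$.

Since $N'=sz'+z-E\ge sz'$, equation (4) gives $z'\le z(z+2B)/4$. It follows that $e^{Bs/2}(1+2B/z(s))$ is nondecreasing. Also, $z$ is unbounded, because $\log\varphi(s)\to-\infty$ as $s\to1$. Therefore $1+2B/E\le e^{B/2}$, which gives the second inequality in (5). ∎

## 3. Level sets

Fix $0\ne f\in C_c^\infty(\mathbb R^2;\mathbb C)$, and put $u=|f|$ and $M=\max u$. The function $u$ is smooth where it is positive. Its regular values in $(0,M)$ form an open set, which has full measure by Sard's theorem. Let

$$
U_t=\{u>t\},\qquad \mu(t)=|U_t|,\qquad J(t)=\int_{\{u=t\}}|\nabla u|\,d\ell ,
$$

where $J$ is defined at regular values. For $0\le t\le M$, we label the level $t$ by

$$
\sigma(t)=\left(\frac8\pi\int_t^M\frac{\mu(\tau)^2}{J(\tau)}\,d\tau\right)^{1/2}.\tag{6}
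$$

(For the ground state of the disk, this formula gives the squared radius of $U_t$.)

At a regular value, $U_t$ has smooth boundary $\{u=t\}$, and $-\mu'(t)=\int_{\{u=t\}}|\nabla u|^{-1}d\ell>0$. By Cauchy–Schwarz, $P(U_t)^2\le-\mu'J$. With $m=\mu/\pi$, this reads

$$
\frac8\pi\,\frac{\mu^2}J\ \le\ \frac{4\pi|U_t|}{P(U_t)^2}\cdot 2m\,(-m').\tag{7}
$$

The first factor on the right is at most $1$, by the isoperimetric inequality. On the set of regular values, $m$ is $C^1$ and injective, so we may integrate (7) using the substitution $a=m(\tau)$. This gives $\sigma(t)^2\le\int_0^{m(t)}2a\,da$, that is,

$$
\pi\sigma(t)\le\mu(t).\tag{8}
$$

In particular, $\sigma$ is finite. By (6), it is positive and absolutely continuous on $[0,b]$ for every $b<M$.

The next proposition is the main step. The number $E$ is that of Lemma 2.

**Proposition 3.** *If $\kappa\ge1$ and $\kappa\,\sigma(0)<1$, then $Q(f)\ge(B+\kappa E)\|f\|_2^2$.*

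*Proof.* On $\{f\ne0\}$, define the smooth vector field $w=\operatorname{Im}(\nabla f/f)-\alpha$. Locally $f=ue^{i\theta}$ and $w=\nabla\theta-\alpha$. Hence

$$\operatorname{curl}w=-B,\qquad |(-i\nabla-\alpha)f|^2=|\nabla u|^2+u^2|w|^2 .$$

For a regular value $t$, the field $w$ is smooth on $\overline{U_t}$. Stokes' theorem and Cauchy–Schwarz give

$$
B^2\mu(t)^2\le\Big(\int_{\{u=t\}}|w|\,d\ell\Big)^2\le J(t)\int_{\{u=t\}}\frac{|w|^2}{|\nabla u|}\,d\ell .
$$

By the coarea formula and the layer-cake formula,

$$
Q(f)\ge\int_0^M\Big(J+\frac{B^2t^2\mu^2}J\Big)dt,\qquad \|f\|_2^2=\int_0^M2t\mu\,dt.\tag{9}
$$

Now put $s(t)=\kappa\sigma(t)\in[0,1)$. By (8) and (6), for almost every $t$,

$$
\kappa\mu\ge\pi s,\qquad \frac{\kappa^2\mu^2}J=-\frac\pi4\,s\,s'.\tag{10}
$$

Write $z=z(s(t))$ and $y=B+\kappa z$. Expanding $(J-yt\mu)^2\ge0$ gives $J\ge2yt\mu-y^2t^2\mu^2/J$. Since $\kappa\ge1$, we also have $y^2-B^2\le\kappa^2z(z+2B)$. Therefore

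$$
\begin{aligned}
J+\frac{B^2t^2\mu^2}J-(B+\kappa E)\,2t\mu
&\ \ge\ 2t\,\kappa\mu\,(z-E)-t^2z(z+2B)\,\frac{\kappa^2\mu^2}J\\
&\ \ge\ \pi\Big(2t\,N(s)+t^2N'(s)\,s'\Big)\\
&\ =\ \pi\,\frac d{dt}\Big(t^2N(s(t))\Big).
\end{aligned}
$$

The second inequality uses (10), $z\ge E$ and (4). Hence, for every $b<M$, the integral of the left side over $(0,b)$ is at least $\pi b^2N(s(b))\ge0$. Let $b\to M$ and use (9). ∎

## 4. Proof of Theorem 1

Let $|\Omega|=\pi$. It remains to bound $\sigma(0)$ when $f$ is supported in $\Omega$. For this we improve the isoperimetric factor in (7) on large level sets.

**Lemma 4.** *Let $U$ be an open set with smooth boundary such that $\overline U\subset\Omega$ and $|U|\ge\pi(1-\mathcal A/2)$. Then*

$$\frac{4\pi|U|}{P(U)^2}\le1-\frac\gamma8\,\mathcal A^2 .$$

*For the interior asymmetry this holds with $\gamma=\frac14$.*

*Proof.* Since $(1+x)^{-1}\le1-x/2$ on $[0,1]$, it suffices to show that

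$$P(U)^2\ge4\pi|U|\big(1+\gamma\mathcal A^2/4\big).$$

*Fraenkel asymmetry.* Let $D'$ be any disk with $|D'|=|U|$, and let $D''\supset D'$ be the concentric unit disk. Then

$$
\pi\mathcal A\le|\Omega\setminus D''|\le|\Omega\setminus U|+|U\setminus D'|\le\tfrac\pi2\mathcal A+\tfrac12|U\triangle D'| .
$$

Since $|U|\le\pi$, this gives $\mathcal A_F(U)\ge\mathcal A/2$. Now apply (FMP).

*Interior asymmetry.* Let $\rho=\rho(\Omega)=1-\mathcal A$, and for $a>0$ put

$$p(a)=\min_{0<r\le\rho}\Big(\frac ar+\pi r\Big).$$

The function $p$ is increasing. It is subadditive because $p(a)/a$ is decreasing.

The boundary of $U$ consists of finitely many disjoint smooth Jordan curves. Their interiors $V_j$ cover $U$. They lie in $\Omega$ because $\Omega$ is simply connected, so $\rho(V_j)\le\rho$. By (Bon),

$$
P(U)=\sum_jP(V_j)\ge\sum_jp(|V_j|)\ge p(|U|)=\frac{|U|}\rho+\pi\rho .
$$

The last equality holds because $|U|\ge\pi\rho^2$. Finally, $|U|/\rho-\pi\rho\ge|U|-\pi\rho\ge\pi\mathcal A/2$, so

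$$
P(U)^2-4\pi|U|\ge\Big(\frac{|U|}\rho-\pi\rho\Big)^2\ge\frac{\pi^2\mathcal A^2}4\ge4\pi|U|\,\frac{\mathcal A^2}{16}.\qquad∎
$$

*Proof of Theorem 1.* Put $c=\gamma/32$, and let $0\ne f\in C_c^\infty(\Omega;\mathbb C)$. Since $f$ has compact support in $\Omega$, we have $m(0)<1$. Integrate (7) as before, now using Lemma 4 on the levels with $m\ge1-\mathcal A/2$. Enlarging the range of $a$ from $(0,m(0))$ to $(0,1)$ gives

$$
\sigma(0)^2<\int_0^12a\,da-\frac\gamma8\mathcal A^2\int_{1-\mathcal A/2}^12a\,da\ \le\ 1-\frac{\gamma}{16}\mathcal A^3\ \le\ (1-c\mathcal A^3)^2 .
$$

So Proposition 3 applies with $\kappa=1+c\mathcal A^3$. Taking the infimum over $f$, we obtain

$$
\lambda(B,\Omega)\ \ge\ B+E\,(1+c\mathcal A^3).\tag{11}
$$

By (5), $E\ge\lambda(B,D)-B$ and $E\ge e^{-B/2}\lambda(B,D)$. Inserting these bounds in (11) gives (2) and (3). ∎

## 5. Complements

### A magnetic Kohler-Jobin inequality

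The torsional rigidity of $\Omega$ is

$$T(\Omega)=\max_{v\in H^1_0(\Omega;\mathbb R)}\int_\Omega\big(2v-|\nabla v|^2\big)dx .$$

The maximizer $v_\Omega$ solves $-\Delta v_\Omega=1$, and $T(D_r)=\pi r^4/8$.

**Theorem 5.** *Let $\Omega$ be a nonempty bounded open set and $B\ge0$. If $T(D_r)\ge T(\Omega)$, then*

$$
\big(\lambda(B,\Omega)-B\big)\sqrt{T(\Omega)}\ \ge\ \big(\lambda(B,D_r)-B\big)\sqrt{T(D_r)} .
$$

*In particular, the disk minimizes $\lambda(B,\cdot)$ among bounded open sets of given torsional rigidity.*

For $B=0$ this is Kohler-Jobin's theorem [10]. For $B>0$ it appears to be new.

*Proof.* By scaling, take $r=1$. Let $0\neq f\in C_c^\infty(\Omega;\mathbb C)$, with the notation of Section 3. Let $g$ be continuous and compactly supported in the set of regular values, with $0\le g\le\mu/J$. Put $v(x)=\int_0^{u(x)}g(t)\,dt$. Then $v\in C^1_c(\Omega)$ vanishes outside $\operatorname{supp}f$, and

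$$\int v\,dx=\int_0^M g\mu\,dt,\qquad \int|\nabla v|^2dx=\int_0^M g^2J\,dt\le\int_0^M g\mu\,dt .$$

Hence

$$
\begin{aligned}
\int_0^Mg\mu\,dt&\le\int_\Omega\big(2v-|\nabla v|^2\big)dx
=T(\Omega)-\int_\Omega|\nabla(v-v_\Omega)|^2dx\\
&\le T(\Omega)-\int_{\Omega\setminus\operatorname{supp}f}|\nabla v_\Omega|^2dx .
\end{aligned}
$$

The last integral does not depend on $g$, and it is positive because $-\Delta v_\Omega=1$. The function $\mu/J$ is continuous on the set of regular values, so we may let $g$ increase to it. This gives $T(D)\,\sigma(0)^2<T(\Omega)$.

Now apply Proposition 3 with $\kappa=\sqrt{T(D)/T(\Omega)}\ge1$, take the infimum over $f$, and use $E\ge\lambda(B,D)-B$. ∎

### The optimal power of the Fraenkel asymmetry

**Corollary 6.** *With a universal $c>0$, inequalities (2) and (3) hold with $\mathcal A_F(\Omega)^2$ in place of $\mathcal A^3$.*

*Proof.* The sharp quantitative Saint-Venant inequality [3, Main Theorem with $q=1$] gives a universal $c_0>0$ such that

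$$T(D_R)/T(\Omega)\ge1+c_0\,\mathcal A_F(\Omega)^2 .$$

Theorem 5 with $r=R$ then gives the analogue of (2).

For the analogue of (3), scale to $R=1$. Inequality (11) with $\Omega=D$, together with (5), shows that $\lambda(B,D)-B=E\ge e^{-B/2}\lambda(B,D)$. Insert this bound in the analogue of (2). ∎

Unlike Theorem 1, this corollary relies on a deep result. It confirms the power expected in [7] and keeps the dependence on $B$ explicit. The power $2$ cannot be lowered, already for $B=0$ [3]. A recent preprint [8] shows that $c_0$ can be taken to be computable.

### The rate $1/2$ in (3) is optimal

Let $\beta<\frac12$, and choose $r\in(0,1)$ with $r^2>2\beta$. Let $\Omega$ be a non-circular ellipse of area $\pi$ containing $\overline{D_r}$. Fix a real $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $D_r$, and put $f=\chi e^{-B|x|^2/4}$. For $B\ge1$,

$$
Q(f)-B\|f\|_2^2=\int|\nabla\chi|^2e^{-B|x|^2/2}dx\le Ce^{-Br^2/2},\qquad \|f\|_2^2\ge\frac1{CB},
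$$

with $C$ independent of $B$. Since $\lambda(B,D)\ge B$, it follows that

$$\lambda(B,\Omega)/\lambda(B,D)\le1+C^2e^{-Br^2/2}.$$

Letting $B\to\infty$ shows that $e^{-BR^2/2}$ in (3) cannot be replaced by $e^{-\beta BR^2}$, whatever the power of $\mathcal A$.
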